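# When are local modes of a quantum field separable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agullo *et al.* found no vacuum entanglement between two modes of a free scalar field supported in disjoint balls in $D\ge2$ space dimensions, for several families of smearing functions. We prove separability for *all* smearing functions, for modes whose field and momentum share one profile. Two spherically symmetric modes are never entangled, even if their balls touch. This holds for any mass when $D\ge3$, and for the massless field when $D=2$. Any number of modes of any shape is fully separable once each lies more than one mean wavelength from the others. Finally, without spherical symmetry, entangled pairs in two balls of radius $R$ exist in every $D\geq2$, and the largest gap they can bridge scales as $R/D^2$.

## I. Introduction

The Reeh–Schlieder theorem implies that the Minkowski vacuum is entangled across any two spacelike separated regions [2,3]. That statement involves infinitely many degrees of freedom. Agullo, Bonga, Ribes-Metidieri, Kranas and Nadal-Gisbert [1] asked how much of it survives for finitely many. Their basic subsystem is the mode

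$$\hat\Phi_f=\int d^Dx\,f\,\hat\Phi,\qquad \hat\Pi_f=\int d^Dx\,f\,\hat\Pi,\qquad \int d^Dx\,f^2=1. \tag{1}$$

In this article, "mode" means a pair of this form, and $f$ is its profile. For every radial profile they tested, two such modes in disjoint balls were separable in $D\ge2$. They also saw entanglement weaken as $D$ grows. These findings rest on examples, and leave open whether a better profile would change them.

The closest earlier result is due to Zych, Costa, Kofler and Brukner [4]. They proved that a *given* pair of profiles becomes separable beyond some unspecified distance. They also gave numerical evidence for a profile-independent distance for a massive field in $D=1$. Other work has addressed where the entanglement does reside. It includes lattice studies [5], multimode constructions [6], exact results in $D=1$ [7], and a numerical determination of the most entangled degrees of freedom of two balls in $D=3$ [8]. We know of no published separability bound for $D\ge2$ that is uniform in the profile.

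We prove three such bounds for the vacuum of a free field of mass $m$. Let $\omega=\sqrt{-\Delta+m^2}$.

**Theorem 1.** *Let $D\ge3$ and $m\ge0$, or $D=2$ and $m=0$. Two modes with spherically symmetric profiles in nonoverlapping balls are separable. The profiles and radii may differ, the profiles may change sign, and the balls may touch.*

**Theorem 2.** *Let $D\ge2$ and $m\ge0$. Define the mean wavelength of a mode by $\bar\lambda=2\pi\langle f,\omega^{-1}f\rangle$. A finite set of modes is fully separable if the support of each mode $i$ lies at distance greater than $\bar\lambda_i$ from all the other supports.*

**Theorem 3.** *Consider two balls of radius $R$ whose centers are a distance $\rho R$ apart.*

*(a) If $D\ge3$ and $\rho\ge2\cosh\frac{\ln6}{D-2}$, every mode in one ball is separable from every mode in the other, for any mass.*

*(b) There is a universal $c_0>0$ such that the balls support an entangled pair of modes whenever $D\ge2$, $mR\le D^2$ and $2\le\rho\le2+c_0/D^2$.*

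Theorem 1 turns the central observation of [1] into a statement about all radial profiles. Theorem 3 shows that the symmetry assumption is necessary, and gives the sharp power of $D$ with which this entanglement becomes sparse.

Our strategy is to show that the local noise of a mode exceeds its correlations with the other modes. Section II develops the tools. Section III proves Theorem 1, Sec. IV proves Theorem 2, and Secs. V and VI prove Theorem 3. Section VII discusses the results, and two appendices verify elementary inequalities. The only numerical inputs are tabulated Bessel functions and two published eigenvalue bounds. We set $\hbar=c=1$.

## II. Reduced states and a separability test

### A. Covariance matrix

Profiles are real, compactly supported and in $H^{1/2}$, so that their momentum variance is finite. For profiles $f_i$ with nonoverlapping supports, the reduced state is Gaussian, with covariance matrix $\sigma^\Phi\oplus\sigma^\Pi$ given by

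$$\sigma^\Phi_{ij}=\langle f_i,\omega^{-1}f_j\rangle,\qquad \sigma^\Pi_{ij}=\langle f_i,\omega f_j\rangle .$$

Suppose there are positive numbers $X_i,Y_i$ with

$$\sigma^\Phi\ge{\rm diag}(X_i),\qquad \sigma^\Pi\ge{\rm diag}(Y_i),\qquad X_iY_i\ge1. \tag{2}$$

Then the state is a product state subjected to classical random displacements, so it is fully separable [9].

Separable covariance matrices form a closed set. By dilation and mollification, we may therefore take the profiles smooth and, when they lie in balls, supported away from the boundary.

We write $G_t=(\omega^2+t^2)^{-1}$, $y=\sqrt{m^2+t^2}$ and $\int_t=\frac2\pi\int_0^\infty dt$. Then

$$\omega^{-1}=\int_tG_t,\qquad \omega=\int_t(1-t^2G_t). \tag{3}$$

The same formulas hold for the frequency operator of a region with boundary conditions.

### B. Modes supported in a ball

Rescale the ball to unit radius. Let $f$ be a radial function times a normalized real spherical harmonic $S$ of degree $\ell$. We call this a channel, and put $\nu=\ell+D/2-1$ and $n=(D-1)/2$.

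The regular and decaying radial solutions of $(-\Delta+y^2)v=0$ are $u=r^{1-D/2}I_\nu(yr)$ and $w=r^{1-D/2}K_\nu(yr)$. Define

$$p=\frac{u'(1)}{u(1)},\qquad q=-\frac{w'(1)}{w(1)},\qquad b=\frac{\langle f,uS\rangle}{u(1)},$$

$$P=p+n,\qquad Q=q-n,\qquad s=p+q=\frac1{I_\nu(y)K_\nu(y)}.$$

If the condition $\partial_rv+Hv=0$ is imposed on the sphere, Green's identity gives the resolvent

$$\langle f,G^H_tf\rangle=\langle f,G^{\rm Dir}_tf\rangle+\frac{b^2}{p+H}, \tag{4}$$

where $G_t^{\rm Dir}$ is the Dirichlet resolvent of the ball. Free space corresponds to $H=q$. The quantity

$$e(t)=\langle f,(G_t-G_t^{\rm Dir})f\rangle$$

therefore equals $b^2/s$ in one channel, and is additive over channels.

Suppose that two modes in different balls satisfy

$$|\langle f_A,G_tf_B\rangle|^2\le(\varepsilon_Ae_A)(\varepsilon_Be_B) \tag{5}$$

for some functions $\varepsilon_{A,B}(t)\ge0$. The off-diagonal part of the matrix $\langle f_i,G_tf_j\rangle$ then lies between $\pm\,{\rm diag}(\varepsilon_ie_i)$. By (3), the two matrix inequalities in (2) hold with

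$$X=\langle f,\omega^{-1}f\rangle-\int_t\varepsilon e,\qquad Y=\langle f,\omega f\rangle-\int_tt^2\varepsilon e. \tag{6}$$

It remains to prove $XY\ge1$, which concerns one ball only.

### C. A lower bound on the noise of a mode

The uncertainty principle says that $\langle f,(\omega-\kappa)^2\omega^{-1}f\rangle\ge0$ for all $\kappa$. Localization strengthens this inequality.

**Lemma 1.** *Let $f$ lie in one channel. For $\kappa,a>0$ and real $c$,*

$$\langle f,(\omega-\kappa)^2\omega^{-1}f\rangle\ge\int_t(\kappa^2+t^2)\,W\,e,\qquad W={\rm Re}\left[\frac{(\kappa-it)^2}{\kappa^2+t^2}\,\frac{a-Q+ict}{a+P+ict}\right]. \tag{7}$$

*Proof.* Put $h=a+n$. For ${\rm Im}\,z>0$, consider the following problem in the ball, with a frequency-dependent boundary condition:

$$(-\Delta+m^2-z^2)v=f,\qquad \partial_rv+(h+cz)v=0.$$

Multiplying by $\bar v$ and integrating gives

$$z\langle f,v\rangle=z\,\mathcal E+c|z|^2\oint|v|^2-|z|^2\bar z\,\|v\|^2,$$

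where $\mathcal E=\int(|\nabla v|^2+m^2|v|^2)+h\oint|v|^2\ge0$. The imaginary part is ${\rm Im}\,z\,(\mathcal E+|z|^2\|v\|^2)$, whatever the value of $c$.

Taking $f=0$ shows that the homogeneous problem has no nonzero solution, so $p+h+cz\ne0$. Hence $F(z)=z\langle f,v\rangle$ is given by (4) with $H=h+cz$ and $y^2=m^2-z^2$. It is analytic, with nonnegative imaginary part, in the upper half-plane.

On the imaginary axis,

$$\frac{F(it)}{it}=r(t)=\langle f,G_tf\rangle+\delta(t),\qquad \delta=b^2\left(\frac1{a+P+ict}-\frac1s\right).$$

Here $\delta$ decays exponentially, because $f$ is supported away from the sphere. Thus $t^2r(t)\to1$, and the Nevanlinna representation [10] gives $F(z)=\int d\mu(k)/(k-z)$ for a probability measure $\mu$ on $\mathbb R$. In particular,

$${\rm Re}\,r=\int\frac{d\mu}{k^2+t^2},\qquad -t\,{\rm Im}\,r=\int\frac{k\,d\mu}{k^2+t^2}.$$

Integrating over $t$ gives

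$$\int\frac{d\mu}{|k|}=\int_t{\rm Re}\,r,\qquad \int|k|\,d\mu=\int_t(1-t^2\,{\rm Re}\,r),\qquad \int{\rm sgn}\,k\,d\mu=-\int_tt\,{\rm Im}\,r .$$

Two odd moments vanish. First, $\int k\,d\mu=-\lim_{t\to\infty}t^3\,{\rm Im}\,r=0$. Second, $p+h>0$ at $z=0$, so $F$ is analytic near the origin and real on the real axis there. Hence $\mu$ vanishes near $0$, and $\int d\mu/k=F(0)=0$.

Combining these identities with (3),

$$0\le\int(k-\kappa)^2\Big(\frac1{|k|}+\frac1k\Big)d\mu=\langle f,(\omega-\kappa)^2\omega^{-1}f\rangle+\int_t{\rm Re}\,[(\kappa-it)^2\delta].$$

This is (7). ∎

Equations (6) and (7) give

$$Y+\kappa^2X-2\kappa\ge\int_t(\kappa^2+t^2)(W-\varepsilon)\,e.$$

Choosing $\kappa=Y$ yields our working test.

> **Test.** If $Y>0$, and for $\kappa=Y$ some choice of $a,c$ makes $W\ge\varepsilon$ for all $t>0$, then $XY\ge1$.

The next lemma is proved in Appendix A.

**Lemma 2.** *Let $\nu\ge\frac12$ and $0\le\varepsilon\le1$. Then $Y\ge\sqrt{m^2+\nu(\nu+2)}$. For $\kappa=Y$, $a=3\kappa/2$ and $c=3/4$, one has $W\ge1/6$ for all $t$. Moreover,*

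$$W\ge\frac{4\kappa^2-s^2}{4\kappa^2+s^2}\cdot\frac{3\kappa-s}{3\kappa+s}\qquad\text{whenever } s\le2\kappa. \tag{8}$$

## III. Two spherically symmetric modes

### A. Correlations

Here $\ell=0$. Let $U$ be the regular radial solution equal to $1$ at the center of a ball. The kernel of $G_t$ is $g(L)=(2\pi)^{-D/2}(y/L)^\nu K_\nu(yL)$. For centers a distance $L\ge R_A+R_B$ apart, the mean value property gives

$$\langle f_A,G_tf_B\rangle=g(L)\,\langle f_A,U_A\rangle\langle f_B,U_B\rangle.$$

The function $g$ is a positive superposition of the exponentials $e^{-L\sqrt{k_\perp^2+y^2}}$. It is therefore decreasing and log-convex, so $g(L)^2\le g(2R_A)g(2R_B)$. Thus (5) holds with $\varepsilon e=g(2R)\langle f,U\rangle^2$ for each mode. For $R=1$ this means

$$\varepsilon=s\,\Gamma(\nu+1)\,y^{-\nu}K_\nu(2y)I_\nu(y)^2. \tag{9}$$

We need a lower bound on $Y$. Since $\varepsilon e$ is the $G_t$-correlation of $f$ with its translate by $2$,

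$$Y=\int\frac{d^Dk}{(2\pi)^D}\,\omega(k)\,(1+\cos2k_1)\,|\tilde f(k)|^2 .$$

This increases with $m$, so we bound it at $m=0$. The frequency operator of the Neumann ball ($H=0$) is nonnegative. By (3) and (4), this says

$$\langle f,\omega f\rangle\ge\int_tt^2b^2\Big(\frac1p-\frac1s\Big)=\int_tt^2\,\frac qp\,e.$$

Consequently,

$$Y\ge(1-\theta)\Lambda_D,\qquad \theta=\sup_{y>0}\frac{\varepsilon p}{q}, \tag{10}$$

provided $\theta\le1$. Here $\Lambda_D$ is the minimum of $\langle f,\sqrt{-\Delta}f\rangle$ over profiles in the unit ball. Dyda, Kuznetsov and Kwaśnicki [11] obtain two-sided bounds giving $\Lambda_2>2.006$ and $\Lambda_3>2.75$, and show that $\Lambda_D$ increases with $D$.

### B. $D\ge3$

The function

$$k(y)=y^\nu K_\nu(y)\propto\int_y^\infty e^{-x}(x^2-y^2)^{\nu-1/2}dx$$

is log-concave for $\nu\ge\frac12$, by Prékopa's theorem on marginals of log-concave functions. So $k(2y)k(0)\le k(y)^2$, with $k(0)=2^{\nu-1}\Gamma(\nu)$. Equation (9) becomes

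$$\varepsilon s=\Gamma(\nu+1)\,2^{-\nu}\,\frac{k(2y)}{k(y)^2}\le2\nu\,4^{-\nu}\le\frac12,\qquad \nu=\tfrac12,1,\tfrac32,\dots \tag{11}$$

Equation (A1) below gives $0\le p\le y$ and $q\ge y+1$. Hence $s\ge1$, $\varepsilon\le\frac12$, and

$$\frac{\varepsilon p}q\le\frac{p}{2q(p+q)}\le\frac{y}{2(y+1)(2y+1)}<\frac1{11}.$$

By (10), $\kappa=Y\ge5/2$. We now apply Lemma 2.

Where $s\ge3$, we have $W\ge1/6\ge\varepsilon$. Where $1\le s\le3$, the right side of (8) increases with $\kappa$, so

$$2sW\ge2s\,\frac{25-s^2}{25+s^2}\,\frac{15-2s}{15+2s}.$$

This function of $s$ is log-concave. It equals $24/17$ at $s=1$ and $144/119$ at $s=3$, so it exceeds $1$ in between. Again $W\ge1/(2s)\ge\varepsilon$.

The test gives $XY\ge1$ for each mode, which proves Theorem 1 for $D\ge3$.

### C. $D=2$

Now $m=0$ and $\varepsilon=I_0(y)K_0(2y)/K_0(y)$. Since $K_0\le K_{1/2}\le K_1$,

$$\frac{\varepsilon p}{q}=\frac{I_1(y)K_0(2y)}{K_1(y)}\le\frac{e^{-y}I_1(y)}{\sqrt2}<0.156 .$$

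We used that $e^{-y}I_1(y)$ has a single maximum, equal to $0.2191$ to four decimals and located near $y=1.55$ [12]. By (10), $Y>1.69$.

Appendix B shows that $W\ge\varepsilon$ for every $\kappa\ge1.69$, with $a=5\kappa/4$ and $c=0.98$. This completes the proof of Theorem 1. ∎

## IV. Enlarged subsystems

To prove Theorem 2, let $L_i>\bar\lambda_i$ be the distance from the support of $f_i$ to the other supports. The open neighborhoods $\Omega_i$ of radius $L_i/2$ around the supports are disjoint.

Dirichlet–Neumann bracketing places the matrix $\langle f_i,G_tf_j\rangle$ between the two diagonal matrices obtained by imposing these boundary conditions on each $\Omega_i$. By (3), the matrix inequalities in (2) hold with

$$X_i=\langle f_i,\omega_{\rm Dir}^{-1}f_i\rangle,\qquad Y_i=\langle f_i,\omega_{\rm Neu}f_i\rangle .$$

We drop the index $i$ and use finite propagation speed, in the manner of Cheeger, Gromov and Taylor [13]. The wave $\cos(\tau\omega)f$ does not reach the boundary for $|\tau|<L/2$. Therefore

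$$\langle f,\cos(\tau\omega)f\rangle=2\|\cos(\tau\omega/2)f\|^2-1$$

takes the same value for $\omega$, $\omega_{\rm Dir}$ and $\omega_{\rm Neu}$ when $|\tau|<L$. By the Paley–Wiener–Schwartz theorem, so does $\langle f,E(\omega)f\rangle$ for any even entire function $E$ of exponential type less than $L$ and polynomial growth on $\mathbb R$.

Vaaler [14, Lemma 5] constructed an odd entire function $\mathcal V$ of exponential type $2\pi$ such that, for real $x$,

$$|\mathcal V(x)|\le1,\qquad |{\rm sgn}\,x-\mathcal V(x)|\le\Big(\frac{\sin\pi x}{\pi x}\Big)^2.$$

The even function $E_\kappa(\omega)=\omega\,\mathcal V(\omega/\kappa)$ has type $2\pi/\kappa$. Since $|\sin\pi x|\le\pi|x-1|$, it satisfies

$$2\kappa-\kappa^2/\omega\le E_\kappa(\omega)\le\omega\qquad(\omega>0),$$

and $E_\kappa(0)=0$. For every $\kappa>2\pi/L$ we conclude that

$$Y\ge\langle f,E_\kappa(\omega)f\rangle\ge2\kappa-\kappa^2\min\{X,\ \bar\lambda/2\pi\}.$$

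The choice $\kappa=2\pi/\bar\lambda$ gives $Y\ge2\pi/\bar\lambda>2\pi/L$. The choice $\kappa=Y$ is then allowed, and gives $XY\ge1$. ∎

For a profile in a ball of radius $R$ with $D\ge3$, Hardy's inequality in momentum space gives $\bar\lambda\le2\pi\|\omega^{-1}f\|\le4\pi R/(D-2)$. Thus any finite arrangement of such balls, carrying one arbitrary mode each, is fully separable if all gaps exceed $4\pi R/(D-2)$.

## V. Arbitrary smearing functions in two balls

We now prove Theorem 3(a). Set $R=1$ and $\rho=2\cosh\xi$ with $\xi>0$. We first show that (5) holds for all profiles with

$$\varepsilon=e^{-(D-2)\xi}. \tag{12}$$

The argument is the maximum-principle estimate familiar from Schwarz's alternating method.

Give $H^1(\mathbb R^D)$ the squared norm $\int(|\nabla v|^2+y^2v^2)$. Let $\pi_A$ be the orthogonal projection onto solutions of $(-\Delta+y^2)v=0$ outside the ball $A$. It keeps $v$ on $A$ and replaces it outside by the decaying solution with the same boundary values. Define $\pi_B$ likewise.

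The vector $v_A=\pi_AG_tf_A=(G_t-G_t^{\rm Dir})f_A$ has squared norm $e_A$. The remainder $G_t^{\rm Dir}f_A$ is supported in $A$, and so is orthogonal to $G_tf_B$. The same holds with $A$ and $B$ exchanged. Hence $\langle f_A,G_tf_B\rangle$ is the inner product of $v_A$ and $v_B$, and it suffices to show $\|\pi_A\pi_B\|\le\varepsilon$.

By interior regularity and Rellich's theorem, $\pi_A\pi_B\pi_A$ is compact. Its eigenfunctions with nonzero eigenvalue are continuous on $\partial A$.

Let $x_A\in A$ and $x_B\in B$ be the points on the line of centers at distance $\sinh\xi$ from the midpoint. The ratio $|x-x_A|/|x-x_B|$ equals $e^{-\xi}$ on $\partial A$ and $e^{\xi}$ on $\partial B$. Put

$$\psi=\big(|x-x_A|\,|x-x_B|\big)^{-(D-2)/2}.$$

The function $|x-x_A|^{2-D}$ is a supersolution outside $A$. It equals $\varepsilon^{-1/2}\psi$ on $\partial A$ and $\varepsilon^{1/2}\psi$ on $\partial B$. The maximum principle gives

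$$\sup_{\partial B}\frac{|\pi_Av|}{\psi}\le\varepsilon\sup_{\partial A}\frac{|v|}{\psi},$$

and likewise with $A$ and $B$ exchanged. Applying both bounds to an eigenfunction shows that every eigenvalue of $\pi_A\pi_B\pi_A$ is at most $\varepsilon^2$. This proves (12).

Under the hypothesis of Theorem 3(a), $\varepsilon\le1/6$. Every channel has $\nu\ge\frac12$, so Lemma 2 and the test apply to each channel component $f_j$ of a profile. They give $X_jY_j\ge\|f_j\|^4$, with $X_j,Y_j\ge0$. Both quantities in (6) are additive over channels. By Cauchy–Schwarz,

$$XY\ge\Big(\sum_j\|f_j\|^2\Big)^2=1.\qquad∎$$

## VI. Pairs of entangled modes

To prove Theorem 3(b), we place two flattened modes near the closest points of the balls. Set $R=1$, let $x_1=0$ be the midplane, and take $f_B$ to be the mirror image of $f_A$. Such a pair is entangled if [4,15]

$$\tilde\nu^2=(\sigma^\Phi_{AA}-\sigma^\Phi_{AB})(\sigma^\Pi_{AA}+\sigma^\Pi_{AB})<1.$$

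For a normalized function $\varphi$ on $(0,\infty)$, with unitary sine and cosine transforms $\varphi_s$ and $\varphi_c$, define

$$X_0=\int_0^\infty\frac{\varphi_s^2}{k}\,dk,\qquad Y_0=\int_0^\infty k\,\varphi_c^2\,dk .$$

For $\varphi=\sqrt2\,e^{-x}$ one finds $X_0=Y_0=2/\pi$. Cut this function off smoothly at large $x$ and logarithmically near $x=0$. This changes $Y_0$ by an arbitrarily small amount, because a point has zero $H^{1/2}$ capacity on the line. The change in $X_0$ is small by dominated convergence. We may therefore fix, once and for all, a normalized $\varphi$ supported in $[z_0,z_1]$, with $z_0>0$ and $X_0Y_0<1$.

Take

$$f_A=l^{-1/2}\varphi(x_1/l)\,\chi(x_\perp),\qquad \chi\propto(1-|x_\perp|^2/w^2)_+,\qquad w^2=lz_0/2,$$

with $\chi$ normalized. Suppose $\rho-2\le lz_0$ and $lz_1\le1$. On the support of $f_A$, the depth $\zeta=x_1-(\rho-2)/2$ lies in $[lz_0/2,1]$. The cross section of the ball there has squared radius $\zeta(2-\zeta)\ge w^2$. So $f_A$ is supported in the ball.

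A direct integration gives $\|\nabla\chi\|^2=(D-1)(D+3)/(2w^2)\le D^2/w^2$. The two factors of $\tilde\nu^2$ are the means of $1/\omega$ and of $\omega$, taken in the sine and cosine representations along $x_1$, respectively. Using $|k_1|\le\omega\le|k_1|+|k_\perp|+m$, we obtain

$$\tilde\nu^2\le lX_0\Big(\frac{Y_0}l+\frac Dw+m\Big).$$

For $l=\eta/D^2$ and $m\le D^2$, the right side is at most $X_0Y_0+X_0(\sqrt{2\eta/z_0}+\eta)$. This is below $1$ for a small $\eta\le1/z_1$ that does not depend on $D$. Theorem 3(b) follows with $c_0=\eta z_0$. ∎

## VII. Discussion

The absence of pairwise entanglement reported in [1] does not depend on the radial profiles chosen there. No radial profile produces entanglement, and in $D\ge3$ neither a mass nor unequal radii can change this.

Without spherical symmetry the picture is different. Let $\rho_c$ be the supremum of the center distances at which two unit balls support an entangled pair of modes (1). For the massless field and $D\ge3$,

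$$\frac{c_0}{D^2}\le\rho_c-2\le2\cosh\frac{\ln6}{D-2}-2\sim\frac{3.2}{D^2}.$$

The trend with dimension seen in [1] thus has an exact exponent.

The results have three limitations. The constants in Theorems 2 and 3 are not claimed to be optimal. We have not proved Theorem 1 for the massive field in $D=2$. And all three theorems use a single profile for field and momentum.

The last restriction explains why there is no conflict with the evidence for entanglement between whole regions at large distances [5,7]. The optimal degrees of freedom found in [8] smear field and momentum differently. By Theorem 3(a), a single pair needs this extra freedom to be entangled across a large gap.

## Appendix A: Proof of Lemma 2

**Bessel ratios.** For $\nu\ge\frac12$,

$$y\le Q\le P\le\sqrt{y^2+(\nu+\tfrac12)^2},\qquad P\le Q+1. \tag{A1}$$

These bounds are classical, and we include a short derivation. Let $V=y^2+(\nu^2-\frac14)/r^2$. Then $P$ and $Q$ are the minima of $\int(v'^2+Vv^2)\,dr$ over $(0,1)$ and $(1,\infty)$, subject to $v(1)=1$ and, for $P$, $v(0)=0$. Since $V\ge y^2$ is nonincreasing, $y\le Q\le\sqrt{V(1)}\le P$.

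With $\beta=\nu+\frac12$ and $\alpha=\sqrt{y^2+\beta^2}$, the trial function $r^\alpha$ gives

$$P\le\alpha-\frac{(\alpha-\beta)(2\beta-1)}{4\alpha^2-1}\le\alpha.$$

In the variable $\ln r$, Bessel's equation has the increasing potential $\nu^2+y^2r^2$. The same comparison then gives $P-\frac12\le\sqrt{\nu^2+y^2}\le Q+\frac12$.

**The bound on $Y$.** By (A1), $(1+\varepsilon)/s\le1/(P-\frac12)$. Comparing (6) with (3) and (4), $Y$ is at least the mean frequency of $f$ in the ball with $H=D/2-1$. The squared frequencies of this channel are $m^2+j'^2$, where $j'$ runs over the positive zeros of $J_\nu'$. These satisfy $j'^2>\nu(\nu+2)$ [16, §15.3].

**The bounds on $W$.** Since $\nu(\nu+2)\ge(\nu+\frac12)^2$, (A1) yields

$$t\le Q\le P\le\sqrt{\kappa^2+t^2}.$$

Explicitly,

$$W=\frac{(\kappa^2-t^2)\,[(a-Q)(a+P)+c^2t^2]+2c\kappa t^2s}{(\kappa^2+t^2)\,[(a+P)^2+c^2t^2]}. \tag{A2}$$

If $s\le2\kappa$, then $t\le s/2\le\kappa$ and $P\ge s/2$. Dropping the last term of the numerator gives

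$$W\ge\frac{\kappa^2-t^2}{\kappa^2+t^2}\Big(1-\frac s{a+P}\Big),$$

which implies (8).

For the uniform bound, measure $t,P,Q$ in units of $\kappa$ and put $w=\sqrt{1+t^2}$. Then $W\ge1/6$ is equivalent to $\Xi\ge0$, where

$$\Xi(P,Q)=\tfrac{45}4-\tfrac{207}{16}t^2-\tfrac{63}{16}t^4+(6-3t^2)P+(18t^2-9)Q-6(1-t^2)PQ-(1+t^2)P^2 .$$

We minimize over the triangle $t\le Q\le P\le w$. The function $\Xi$ is affine in $Q$, and concave in $P$ on the edge $Q=t$. On the edge $Q=P$ it is concave if $t^2\le7/5$, and increasing otherwise. So the minimum lies at a vertex.

At the first two vertices,

$$\Xi(t,t)\ge11-3t-20t^2+15t^3+t^4,$$

$$\Xi(w,t)=\Xi(t,t)-1-t^2+(w-t)\,[6(1-t)^2(1+t)+3t^2].$$

Both are at least

$$10-3t-21t^2+15t^3+t^4=(t-1)^2(t^2+17t+12)+4t-2.$$

This is positive, as one sees separately for $t\ge\frac12$ and $t<\frac12$. At the third vertex, with $d=w-1$ and $t^2\ge2d$,

$$\Xi(w,w)\ge4-3w+15t^2(w-1)\ge1-3d+30d^2>0.\qquad∎$$

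## Appendix B: The inequality $W\ge\varepsilon$ in $D=2$

Here $t=y$, $p=yI_1/I_0$, $q=yK_1/K_0$, $\kappa\ge1.69$, $c=0.98$ and $h=\frac12+\frac54\kappa$. We use these tabulated values [12]:

| $y$ | $I_0(y)$ | $K_0(y)$ | $K_0(2y)$ | $I_1(y)$ | $K_1(y)$ |
|---|---|---|---|---|---|
| 0.8 | 1.166515 | 0.565347 | 0.187955 | 0.432865 | 0.861782 |
| 0.9 | 1.212985 | 0.486730 | 0.145931 | | |

### 1. The range $y\le0.8$

Define

$$w_\pm=\frac{1\pm\varepsilon}{s}=\int_0^\infty\frac{kJ_0(k)^2\,[1\pm J_0(2k)]}{k^2+y^2}\,dk .$$

As functions of $y^2$, $w_-$ is decreasing and convex, and $y^2w_+$ is concave. The table gives $(w_-,w_+)=(0.40373,\,0.91525)$ at $y=0.8$ and $(0.37568,\,0.80511)$ at $y=0.9$.

With $A=h+p\ge h$,

$$\frac{(\kappa^2+y^2)(W-\varepsilon)}{s}=\kappa^2w_--y^2w_+-\frac{(\kappa^2-y^2)A-2c\kappa y^2}{A^2+c^2y^2}.$$

We have $4c\kappa y^2/(\kappa^2-y^2)<2<h$. The last fraction therefore increases if we drop $c^2y^2$ from its denominator and then replace $A$ by $h$. The right side is thus at least

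$$M=\kappa^2\Big(w_--\frac1h\Big)-y^2w_++y^2\Big(\frac1h+\frac{2c\kappa}{h^2}\Big).$$

Since $w_->1/h$ and $\kappa/h<0.8$, we find $h^2\partial_\kappa M\ge1.25\kappa^2-3.21y^2>0$. It is enough to take $\kappa=1.69$.

For this value, $M=0.0297$ at $y=0.8$ and $M=0.0308$ at $y=0.9$, to four decimals. Convexity in $y^2$ then gives $M>0.02$ for all $y\le0.8$.

### 2. The range $y\ge0.8$

We first show that

$$y-\tfrac16\le P\le y,\qquad y-\tfrac1{12}\le Q\le y,\qquad \varepsilon\le\min\{0.388,\ 0.347/\sqrt y\}. \tag{B1}$$

The function $p$ solves $yp'=y^2-p^2$, with $p(0.8)<0.3$. It cannot cross $y-\frac12$ upward, and it cannot cross $y-\frac23$ downward for $y>\frac43$. For $y\le\frac43$, the Bessel recurrence gives $p\ge y^2/(2+y^2/4)>y-\frac23$.

The quantity $q-y$ is the mean of $x>0$ under the weight $e^{-x}[x(2+x/y)]^{-1/2}$. It increases with $y$ toward $\frac12$, and exceeds $\frac5{12}$ at $y=0.8$. It follows that

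$$\frac{d\ln(\sqrt y\,\varepsilon)}{d\ln y}=\tfrac12+p(y)+q(y)-q(2y)\le0 .$$

Together with $\varepsilon(0.8)=0.38782$, this proves (B1).

Now write $x=y/\kappa$, $P/\kappa=x-u$ and $Q/\kappa=x-v$. Then

$$0\le u\le0.1,\qquad 0\le v\le0.05,\qquad \varepsilon\le\min\{0.388,\ 0.267/\sqrt x\}.$$

By (A2), $W=\mathcal N/[(1+x^2)\mathcal D]$, where

$$\mathcal N=(1-x^2)[(1.25-x+v)(1.25+x-u)+c^2x^2]+2cx^2(2x-u-v),$$

$$\mathcal D=(1.25+x-u)^2+c^2x^2 .$$

It suffices to show $\mathcal N-T\mathcal D\ge0$ for some $T\ge(1+x^2)\varepsilon$. Expanding gives $\mathcal N-T\mathcal D=\Xi_0+v\alpha+u\beta$, with

$$\Xi_0=1.5625-1.6021x^2+3.92x^3+0.0396x^4-T(1.5625+2.5x+1.9604x^2),$$

$$\alpha\ge1.15+x-3.21x^2-x^3,\qquad \beta\ge T(2.4+2x)-1.25+x-0.71x^2-x^3 .$$

The choices of $T$ below are admissible because $0.267(1+x^2)/\sqrt x$ is convex. It is below $0.476$ at $x=0.474$ and at $x=0.7$, and below $0.95$ at $x=2$. For $x\le0.474$ we use $\varepsilon\le0.388$.

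**For $x\le0.7$,** take $T=0.48$. The lower bounds on $\alpha$ and $\beta$ are concave, and their endpoint values give $\alpha\ge-0.07$ and $\beta\ge-0.1$. Hence

$$\mathcal N-T\mathcal D\ge0.799-1.2x-2.548x^2+3.92x^3=3.92(x-0.6)^2(x+0.55)+0.02284-0.024x>0 .$$

**For $0.7\le x\le2$,** take $T=0.23+0.36x$ and put $d=x-0.7$. Then

$$\Xi_0\ge0.071-0.5d+3.9d^2+3.3d^3,\qquad \alpha\ge-(0.07+5d+5.4d^2+d^3),\qquad \beta\ge-(2.1d^2+d^3).$$

So $\mathcal N-T\mathcal D\ge0.0675-0.75d+3.42d^2$, which is positive because its discriminant is negative.

**For $x\ge2$,** we bound $W$ directly. The square bracket in $\mathcal N$ is at most $1.5+0.15x-0.0396x^2$. This gives

$$\mathcal N\ge0.0396x^4+2.85x^3,\qquad (1+x^2)\mathcal D\le1.97x^4+5.1x^3 .$$

It remains to check that $0.0396x+2.85\ge0.526\sqrt x+1.362/\sqrt x$. The last term is below $0.97$, and the arithmetic–geometric mean inequality gives $0.0396x+1.88\ge0.545\sqrt x$. ∎
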